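# Spin-3/2 quasinormal modes of Schwarzschild-AdS black branes to all orders in the overtone expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-overtone spectrum of gravitinos and massive spin-$\frac32$ fields on the Schwarzschild-AdS$_D$ black brane, for every $D>3$, positive mass $m$ and non-zero momentum $k$. Arnold, Szepietowski and Vaman gave formulas for the frequencies $\omega_n$ through $O(n^0)$. We prove an expansion to all orders in $n^{-1/(D-2)}$ and $\ln n$, and show that there are no other large frequencies anywhere in the complex plane. The coefficients are evaluated through $O(1/n)$ for all polarizations in $D\ge5$, and for the branch that contains the physical gravitino in $D=4$. For that branch the earlier formula is already incomplete at $O(n^0)$: the mass inside its logarithm must be replaced by $m+ik^3$, in horizon units.

## I. INTRODUCTION AND RESULTS

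### A. Overview

The quasinormal frequencies of a black brane are the poles of thermal correlators in the dual field theory. They are also the input to the Denef–Hartnoll–Sachdev formula for one-loop determinants [3]. For spin-$\frac32$ fields, Arnold, Szepietowski and Vaman (ASV) [1], building on ref. [2], found three branches of modes, each of the form
$$\omega_n\simeq n\,\Delta\omega+{\rm const}\cdot\ln n+{\rm const}. \tag{1.1}$$
They used the Stokes line method [4], treating momentum and mass to first order near the singularity.

That analysis leaves three questions open. What are the corrections to (1.1)? Are there large frequencies that the Stokes line argument misses? And is first order enough in $D=4$, where the term linear in momentum vanishes on one branch? We answer all three.

The rest of this introduction fixes conventions and states the results. Section II treats a class of two-component equations, including the Dirac equation, to all orders and with error bounds. Section III reduces the spin-$\frac32$ problem exactly to equations of that class. Section IV computes the coefficients.

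### B. Metric and field equations

We set the AdS radius and the horizon radius to one and write
$$d=D-1,\qquad N=D-2,\qquad F=r^2-r^{2-d},\qquad s=\sqrt F,\qquad x=\int_0^r\frac{dr}{F}. \tag{1.2}$$
The metric is $-F\,dt^2+dr^2/F+r^2d\Sigma^2$ with $d\Sigma^2$ flat. The temperature is $T=d/4\pi$, and primes denote $d/dr$. As in [1], $k=\pm|\mathbf k|$ according to the spin state. Throughout, $d\ge3$, $m>0$ and real $k\ne0$ are held fixed.

With $\tau_i$ the Pauli matrices, the radial Dirac operator is
$$\mathcal D=\partial_x+i\omega\tau_3+\frac sr K,\qquad K=k\tau_1+mr\tau_2 . \tag{1.3}$$
Our starting point is the reduction of the Rarita–Schwinger equation in section III of [1]. There are $d-3$ transverse polarizations, which obey $\mathcal D\psi=0$. The remaining modes are described by a pair of two-component spinors obeying
$$\mathcal D\psi_0-\frac{F'}2\tau_3\psi_5=0,\qquad 
\mathcal D\psi_5+\frac Fr\psi_5+\Big(\frac Fr-\frac{F'}2\Big)\tau_3\psi_0=0 . \tag{1.4}$$

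The boundary conditions are also those of [1]. Let $u=\psi_5+\tau_3\psi_0$ and $v=\psi_5-\tau_3\psi_0$, and let subscripts $\pm$ label $\tau_3$ components. A solution of (1.4) is *normalizable* if $\psi_0$ and $r\psi_5$ vanish as $r\to\infty$. It is *infalling* if
$$e^{i\omega x}\,(s v_+,\ u_-,\ u_+/s,\ v_-/F) \tag{1.5}$$
is holomorphic at $r=1$. For the Dirac equation the conditions are that $\psi\to0$ and that $e^{i\omega x}(\psi_+,\psi_-/s)$ be holomorphic. A quasinormal mode satisfies both conditions.

The gravitino has $m=N/2$, so we define
$$c=m^2-\tfrac14N^2 . \tag{1.6}$$

### C. Results

#### 1. The spectrum to all orders

Label the transverse (or spin-$\frac12$) branch by $j=0$ and the two non-transverse branches by $j=1,2$. Define
$$\Delta\omega=4\pi T e^{-i\pi/d}\sin\frac\pi d,\qquad a=\frac{N-1}{2N},\qquad b=1-a. \tag{1.7}$$
Let $\alpha_j=a$, except that $\alpha_1=b=\frac34$ when $D=4$.

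**Theorem.** *Outside a sufficiently large disc, the quasinormal frequencies of branch $j$ are exactly the members of one sequence $\omega_n^{(j)}(k)$ and of its mirror image $-\omega_n^{(j)}(-k)^*$. To all orders in $1/n$,*
$$\frac{\omega_n^{(j)}}{\Delta\omega}= n+\frac m2+\frac i{2\pi}\ln \mathcal S_j\big(\omega_n^{(j)}\big),\qquad 
\mathcal S_j\sim\omega^{-\alpha_j}\sum_{l\ge0}P_l(\ln\omega)\,\omega^{-l/N}. \tag{1.8}$$
*The $P_l$ are polynomials determined recursively by (2.10), and $P_0$ is a non-zero constant. Hence there is a complete asymptotic expansion*
$$\frac{\omega_n^{(j)}}{\Delta\omega}\sim n-\frac{i\alpha_j}{2\pi}\ln n+\sum_{l\ge0}Q_l(\ln n)\,n^{-l/N} \tag{1.9}$$
*with polynomials $Q_l$, where $Q_0$ is constant.*

Changing the branch of the logarithm in (1.8) relabels $n$.

#### 2. Explicit formulas for $D\ge5$

Through order $1/n$,
$$\frac{\omega_n^{(j)}}{\Delta\omega}=n+\Big(1-\frac{i\alpha_j}{2\pi n}\Big)\Big[\frac m2+\frac i{2\pi}\ln\mathcal S_j(n\Delta\omega)\Big]+O\big(n^{-1-1/N}\ln n\big). \tag{1.10}$$
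To write $\mathcal S_j$ we need the following parameters. The last column is used in section III.

| $j$ | $\chi_j$ | $k_j$ | $m_j$ | $g_j$ |
|---|---|---|---|---|
| 0 | $+1$ | $k$ | $m$ | $0$ |
| 1 | $+1$ | $\frac{N-2}Nk$ | $m$ | $\frac{2(N-1)}Nk^2$ |
| 2 | $-1$ | $k$ | $\frac{N+2}Nm$ | $\frac{2(N+1)}Nc\,r^2$ |

Using principal powers, set
$$h=\frac N{2i\omega},\qquad p=\frac iN\Gamma(a)\,k_jh^a,\qquad q=-\frac1N\Gamma(b)\,m_jh^b . \tag{1.11}$$
Then
$$\begin{aligned}\mathcal S_j={}&2\chi_j\sin(\pi a)\,\big[p+q+\kappa_3\,p^3+\kappa_{21}\,p^2q\big]\\
&-\delta_{j1}\frac{16\pi i(N-1)}{N^4}\,k^2\Big[\frac{k\,h^{3a}}{\Gamma(1-3a)}+\frac{im\,h^{1+a}}{\Gamma(-a)}\Big]+O(h^{a+2b}),\end{aligned} \tag{1.12}$$
where, with $\psi^{(0)}$ the digamma function,
$$\begin{aligned}\kappa_3&=\frac{\cos2\pi a}{\cos\pi a}-\frac{\sin3\pi a}{\sin\pi a}\,\frac{\Gamma(3a)}{4a^2\Gamma(a)^3}\;{}_3F_2(1,1,3a;1+2a,1+2a;1),\\
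\kappa_{21}&=-\frac1{\cos\pi a}+\frac{\sin\pi a}\pi\big[2\psi^{(0)}(2a)-2\psi^{(0)}(a)+\psi^{(0)}(b)-\psi^{(0)}(1)\big].\end{aligned} \tag{1.13}$$
Keeping only $p+q$ reproduces the three formulas of ASV.

In $D=5$, the case relevant to $\mathcal N=4$ super Yang–Mills theory, (1.12) becomes
$$\mathcal S_j=\chi_j\sqrt3\,\Big[p+q-p^3-\Big(\frac34+\frac{3\sqrt3\ln3}{4\pi}+\frac{8\sqrt3}\pi\,\delta_{j1}\Big)p^2q\Big]+O(\omega^{-5/3}). \tag{1.14}$$
This reduces the error in $\omega_n$ from order $n^{-2/3}$ to $O(n^{-4/3}\ln n)$.

#### 3. Four dimensions

In $D=4$ there are no transverse polarizations, and $j=1$ is the only physical branch of the gravitino. For any $m$ we find that (1.10) holds on this branch with
$$\mathcal S_1=-\frac{\Gamma(\frac34)}{\sqrt2}\,\frac{m+ik^3}{(i\omega)^{3/4}}\Big[1+\frac{\Gamma(\frac14)}{4\Gamma(\frac34)}\frac{k^2}{(i\omega)^{1/2}}+\frac{k^4}{4i\omega}+O(\omega^{-3/2})\Big]. \tag{1.15}$$
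ASV concluded that this branch does not depend on $k$ at $O(n^0)$. However, the $k^3$ term has the same power of $\omega$ as the mass term, and a first-order calculation cannot see it. Restoring the AdS radius $L$,
$$\omega_n^{(1)}-\omega_n^{(1),\rm ASV}\ \longrightarrow\ \frac{i\Delta\omega}{2\pi}\ln\Big[1+\frac i{mL}\Big(\frac{3k}{4\pi T}\Big)^3\Big]. \tag{1.16}$$
The bracket has modulus greater than one, so no relabelling of $n$ removes the difference.

For the second branch in $D=4$,
$$\mathcal S_2=-\sqrt2\,\Big[p+q-\frac{p^3}{2\sqrt2}\Big]+O(\omega^{-5/4}). \tag{1.17}$$
Here we have not evaluated the next coefficient, and the error in (1.10) is $O(1/n)$.

#### 4. Relation to other work

Subleading large-$n$ terms for bosonic fields have been computed in refs. [5–9]. For a Dirac field, Liu and Xiao [10] use a Riccati equation to find the reflection from the singularity to first order in $k$ and $m$. They identify the order of the next correction and treat it numerically. We use the same kind of Riccati equation.

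For the gravitino, Chen, Cho, Cornell and Harmsen [11] obtained a gauge-invariant master equation, and ref. [12] applied the leading-order monodromy method to such equations. The decoupling we use in section III holds for any mass. It is analogous to the decoupling of the Proca equation [13, 14] and to Tang's separation of massive spin-$\frac32$ fields on Kerr [15].

## II. DIRAC-TYPE EQUATIONS TO ALL ORDERS

Consider, for large $|\omega|$,
$$\partial_x\phi=-(i\omega\tau_3+W)\phi,\qquad W=\begin{pmatrix}w_3&w_-\\w_+&-w_3\end{pmatrix}. \tag{2.1}$$
Let $y=\int_r^\infty dr/F\simeq1/r$, and let $\xi_\pm=(-i,\pm1)^T$ be the eigenvectors of $\tau_2$ with eigenvalues $\pm1$. We assume four properties.

- **(H1)** $w_\pm/s$ and $w_3/F$ are rational in $r$, with denominators independent of $\omega$. They are analytic in $1/\omega$, and $w_3=O(1/\omega)$. They have no poles at $r=1$ or on the open rays $\arg r=\pm\pi/d$. At any pole between the rays, all solutions are meromorphic.
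- **(H2)** Near $r=0$, the functions $x^{1-a}w_\pm$ and $w_3$ are analytic in $x^{1/N}$.
- **(H3)** Near the boundary, $W-\eta\mu\tau_2/y$ is analytic in $y$. Here $\mu\ge0$, $\eta=\pm1$, and $\eta e^{i\pi\mu}=\chi e^{i\pi m}$ with $\chi=\pm1$. The solution $y^\mu[\xi_\eta+O(y)]$ is called normalizable.
- **(H4)** The map $\phi\to\tau_3\phi^*$ takes solutions for $(\omega,k)$ to solutions for $(-\omega^*,-k)$. The map $\phi\to\tau_2\phi$ takes them to solutions for $(-\omega,-k)$.

The Dirac equation, $W=sK/r$, has these properties with $(\eta,\mu)=(+,m)$.

### A. A condition on two rays

The only zero of $F$ in the wedge $|\arg r|\le\pi/d$ is the horizon. Cut the wedge along $r\ge1$, and take $s>0$ just below the cut. On the edges $r=\varrho e^{\mp i\pi/d}$,
$$dx=e^{\pm i\pi/d}\,\frac{\varrho^{d-2}\,d\varrho}{1+\varrho^d}.$$
The lower and upper edges are therefore straight segments in the $x$ plane. They run from $0$ to $x_0=\pi/\Delta\omega$ and to $x_0^*$ respectively. Near the singularity
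$$x=e^{i\pi}\frac{r^N}N\,[1+O(r^d)],\qquad \frac sr=-ir^{-d/2}[1+O(r^d)], \tag{2.2}$$
so the edges have $\arg x=\pi/d$ and $\arg x=2\pi-\pi/d$.

Let $\phi^\downarrow$ be the normalizable solution below the cut. Above the cut $s$ has the opposite sign, and the normalizable solution $\phi^\uparrow$ takes the values $\tau_3\phi^\downarrow$. Continue both through the cut wedge. By (H2), $W$ is integrable at $x=0$, so every solution has a limit there and is determined by that limit. Define
$$\mathcal F(\omega)=\det\big(\phi^\downarrow(0),\phi^\uparrow(0)\big). \tag{2.3}$$
This function vanishes exactly when, for the normalizable solution, $(\phi_+,\phi_-/s)$ is an eigenvector of the monodromy about $r=1$. It plays the role of the inverse two-sided correlator of ref. [6].

The vector $e^{i\omega x}(\phi_+,\phi_-/s)$ obeys a system that is Fuchsian at $r=1$, with exponents $0$ and $2i\omega/d-\frac12$. So at a zero of $\mathcal F$,
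$$\phi^\downarrow=e^{-2\pi\omega/d}\phi^\uparrow\qquad\text{or}\qquad\phi^\downarrow=-e^{2\pi\omega/d}\phi^\uparrow . \tag{2.4}$$
The first alternative says that $e^{i\omega x}(\phi_+,\phi_-/s)$ is single-valued. This is necessary for a quasinormal mode. It is also sufficient when ${\rm Re}\,\omega\ne0$, because the second exponent is then not an integer.

By (H4) it suffices to find the zeros of $\mathcal F$ in the quadrant $-\pi/2\le\arg\omega\le0$. All estimates below are uniform there. We call a quantity *negligible* if, for any $\ell$, it is $O(|\omega|^{-\ell})$ once the series involved are cut off late enough.

On an edge with endpoint $x_e$ we have $y=x_e-x$. Divide the edge into three zones: $|x|\le|\omega|^{-1/2}$, $|y|\le|\omega|^{-1/2}$, and the middle zone between them.

### B. The middle zone

The vectors
$$\Phi_+=e^{-i\omega x-\int_0^x(w_3+w_-\rho)}\binom1\rho,\qquad 
\Phi_-=e^{i\omega x+\int_0^x(w_3-w_+\sigma)}\binom\sigma1 \tag{2.5}$$
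solve (2.1) if
$$\partial_x\rho=2(i\omega+w_3)\rho-w_++w_-\rho^2,\qquad 
\partial_x\sigma=-2(i\omega+w_3)\sigma-w_-+w_+\sigma^2 . \tag{2.6}$$
Each equation has a unique formal solution in positive powers of $1/\omega$, found by algebraic recursion. These WKB series begin
$$\rho=\frac{w_+}{2i\omega}+\cdots,\qquad\sigma=-\frac{w_-}{2i\omega}+\cdots .$$
By induction, the coefficient of $\omega^{-l}$ has a pole of order at most $l$ at $y=0$. Near $x=0$ it is a convergent series in the powers $x^{\gamma-l}$, with $\gamma\in a+\frac1N\mathbb Z_{\ge0}$. Cutting off after $l$ terms therefore leaves a residual in (2.6) of size $O(|\omega|^{-(l-1)/2})$ in the middle zone, which is negligible.

### C. Behavior near the singularity

Put $t=2i\omega x$ and expand $\rho=\sum_\gamma(2i\omega)^{-\gamma}\rho_\gamma(t)$ over the same set of $\gamma$. Equation (2.6) becomes $\partial_t\rho_\gamma-\rho_\gamma=-G_\gamma$, where $G_\gamma$ involves only the expansion of $W$ and lower orders of $\rho$. We take
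$$\rho_\gamma(t)=\int_0^\infty e^{-t'}G_\gamma(t+t')\,dt'. \tag{2.7}$$
On the lower edge $\arg t\in[\frac\pi d,\frac\pi2+\frac\pi d]$. On the upper edge $\arg t-2\pi\in[-\frac\pi d,\frac\pi2-\frac\pi d]$. In both cases the integration path stays in a closed sector that avoids the negative axis, but the two edges lie on different sheets.

By induction, $G_\gamma=O(t^{a-1})$ at small $t$, so $\rho_\gamma$ is continuous at $t=0$. Repeated integration by parts shows that $\rho_\gamma$ has a large-$t$ expansion in the powers $t^{\gamma-l}$, $l\ge1$. The term of order $\gamma$ is thus $O(|\omega|^{-\gamma/2})$ throughout the zone, and the integrated residual of the truncated series is negligible.

Inserting the large-$t$ expansions gives a formal solution of (2.6) made of terms $x^{\gamma-l}\omega^{-l}$. By uniqueness it is the small-$x$ expansion of the WKB series. At $|x|=|\omega|^{-1/2}$ such a term has size $|\omega|^{-(\gamma+l)/2}$, so the two truncated series differ negligibly there.

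On the lower edge we construct $\sigma$ in the same way, using the variable $e^{-i\pi}t$. Call the values at $x=0$ on the two edges $\rho^\downarrow$, $\sigma^\downarrow$ and $\rho^\uparrow$. Since the edges differ by one sheet,
$$\rho^\downarrow=\sum_\gamma\rho_\gamma(0)(2i\omega)^{-\gamma},\qquad 
\rho^\uparrow=\sum_\gamma e^{2\pi i\gamma}\rho_\gamma(0)(2i\omega)^{-\gamma}, \tag{2.8}$$
with $\rho_\gamma(0)$ computed on the principal sheet.

We also need
$$I_+={\rm f.p.}\!\int_0^{x_e}(w_3+w_-\rho)\,dx,\qquad I_-={\rm f.p.}\!\int_0^{x_e}(w_3-w_+\sigma)\,dx ,$$
where the finite part f.p. discards powers and logarithms of a cutoff. Split each integral at $|x|=|\omega|^{-1/2}$ and integrate term by term. By the matching just established, powers of the splitting point cancel. Three kinds of terms remain:

- finite-part integrals over $0<t<\infty$, multiplied by positive powers of $\omega^{-1/N}$;
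- finite-part integrals of the WKB terms over the whole edge;
- $\ln(2i\omega)$ times the coefficient of $1/x$ in the WKB integrand.

So $I_\pm\to0$, and both have expansions in $\omega^{-1/N}$ and $\ln\omega$.

### D. Behavior near the boundary

With $\zeta=\omega y$, equation (2.1) reads
$$\partial_\zeta\phi=\Big[i\tau_3+\frac{\eta\mu}\zeta\tau_2+\sum_{l\ge1}\omega^{-l}V_l(\zeta)\Big]\phi,$$
where $V_l$ is a polynomial of degree less than $l$. On the upper edge $\eta$ is replaced by $-\eta$. Up to a normalization common to both edges, the normalizable solution is $\sum_l\omega^{-l}\phi_l(\zeta)$ with
$$\phi_0=\sqrt{\pi\zeta/2}\,\big[J_{\mu-1/2}(\zeta)\,\xi_\eta+iJ_{\mu+1/2}(\zeta)\,\xi_{-\eta}\big].$$
The higher $\phi_l$ follow by variation of constants from $\zeta=0$. For $|\zeta|\le1$ this is a convergent expansion in $1/\omega$.

On both edges $|\arg\zeta|\le\frac\pi2+\frac\pi d<\pi$. Let $\mathcal O_l$ denote the analytic functions that have a large-$\zeta$ expansion in this sector in integer powers no higher than $\zeta^l$, with coefficients polynomial in $\ln\zeta$. We use three facts:

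- The Hankel solutions of the unperturbed equation lie in $e^{\pm i\zeta}\mathcal O_0$.
- Integration maps $\mathcal O_{l-1}$ into $\mathcal O_l$.
- Integration maps $e^{\pm2i\zeta}\mathcal O_{l-1}$ into itself, up to a constant.

Induction then gives $\phi_l\in e^{i\zeta}\mathcal O_l+e^{-i\zeta}\mathcal O_l$. For $|\zeta|\le|\omega|^{1/2}$, the residual of the truncated series is therefore negligible relative to $e^{|{\rm Im}\,\zeta|}$.

Now write the formal WKB solutions $e^{\pm(i\omega x_e+I_\pm)}\Phi_\pm$ in terms of $\zeta$. They become series of the same type, with coefficients polynomial in $\ln\omega$, and their determinant starts with $1$. The Wronskian of two formal solutions is independent of $\zeta$. Hence, as formal series,
$$\phi=A_+e^{i\omega x_e+I_+}\Phi_++A_-e^{-i\omega x_e-I_-}\Phi_-, \tag{2.9}$$
where $A_\pm$ are series in $1/\omega$ with coefficients polynomial in $\ln\omega$. Their leading terms are $-ie^{-i\pi\mu/2}$ and $\eta e^{i\pi\mu/2}$.

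At $|\zeta|=|\omega|^{1/2}$, a term $\omega^{-l}\zeta^{l-l'}$ with $l,l'\ge0$ has size $|\omega|^{-(l+l')/2}$. The truncations of the two sides of (2.9) therefore differ there by a negligible multiple of $e^{|{\rm Im}\,\zeta|}$.

### E. Putting it together

Join the three approximations using (2.9). On the upper edge, $\arg\zeta$ stays in a closed subinterval of $(-\pi,0)$. The $\Phi_-$ term is then exponentially small on entering the middle zone, and we drop it there. On either edge we obtain an approximate solution whose integrated residual and jumps, weighted by $e^{-|{\rm Im}\,\omega y|}$, are negligible.

Take two points of an edge with $|y|,|\tilde y|\ge1/|\omega|$. By Gronwall's inequality, the exact propagator between them has norm at most
$$\exp\Big(|{\rm Im}\,\omega(y-\tilde y)|+\int\|W\|\,|dx|\Big)\le C|\omega|^{\mu}\,e^{|{\rm Im}\,\omega(y-\tilde y)|}.$$
Because the edge is straight, $|{\rm Im}\,\omega y|$ is additive along it. Duhamel's formula then shows that the error at $x=0$ is negligible relative to $e^{|{\rm Im}\,\omega x_e|}$. To this accuracy,
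$$\phi^\downarrow(0)=A_+e^{i\omega x_0+I_+}\binom1{\rho^\downarrow}+A_-e^{-i\omega x_0-I_-}\binom{\sigma^\downarrow}1,\qquad \phi^\uparrow(0)\propto\binom1{\rho^\uparrow}.$$
With $A_\pm$ and $I_\pm$ taken on the lower edge, define
$$\mathcal S=e^{i\pi m}\,\frac{A_+}{A_-}\;e^{I_++I_-}\;\frac{\rho^\uparrow-\rho^\downarrow}{1-\rho^\uparrow\sigma^\downarrow}. \tag{2.10}$$
This is $\omega^{-a}$ times a series in $\omega^{-1/N}$ and $\ln\omega$. With $\mathcal S$ truncated late enough, we have shown that, up to a non-vanishing analytic factor,
$$\mathcal F=\mathcal S-e^{i\pi m-2i\omega x_0}+O(|\omega|^{-\ell})\big(1+|e^{-2i\omega x_0}|\big). \tag{2.11}$$

Section IV shows that in each of our cases $\mathcal S\simeq P_0\,\omega^{-\alpha_j}$ with $P_0\neq0$. By (2.11) there are no large zeros with $|e^{-2i\omega x_0}|\ge1$. Wherever this exponential is bounded, (2.11) is proportional to
$$1-e^{-2\pi i\mathcal Q}+O(|\omega|^{\alpha_j-\ell}),\qquad \mathcal Q=\frac\omega{\Delta\omega}-\frac m2-\frac i{2\pi}\ln\mathcal S .$$
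So at every large zero, $\mathcal Q$ is negligibly close to an integer $n$, which must be large and positive.

Conversely, $d\mathcal Q/d\omega=1/\Delta\omega+O(1/\omega)$, so $\mathcal Q$ is one-to-one at large $|\omega|$. Rouché's theorem on $|\mathcal Q-n|=\frac14$ gives exactly one zero $\omega_n$ for each large $n$, and this zero is simple.

At $\omega_n$ the ratio of the upper components of $\phi^\downarrow(0)$ and $\phi^\uparrow(0)$ is
$$e^{i\omega(x_0-x_0^*)}[1+o(1)]=e^{-2\pi\omega/d}[1+o(1)].$$
Since ${\rm Re}\,\omega_n\to\infty$, the first alternative in (2.4) holds, and $\omega_n$ is a quasinormal frequency.

The first map in (H4) gives the mirror sequence. The second map gives all the large zeros of $\mathcal F$ in the upper half plane. It exchanges the two alternatives in (2.4), which are distinct for ${\rm Re}\,\omega\ne0$, so those zeros are not quasinormal frequencies. This proves (1.8), and the absence of other large modes, for equation (2.1).

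Iterating (1.8) gives (1.9), since each iteration gains a factor $O(1/n)$. Expanding once about $n\Delta\omega$, with $d\ln\mathcal S/d\ln\omega=-\alpha_j+O(\omega^{-1/N})$, gives (1.10).

## III. SPIN 3/2

### A. Splitting the non-transverse solutions

In terms of $u$ and $v$, equations (1.4) are
$$\begin{aligned}\partial_xu&=-\Big(i\omega\tau_3+\frac Fr-\frac{F'}2\Big)u-\frac srKv,\\
\partial_xv&=-\Big(i\omega\tau_3+\frac{F'}2\Big)v-\Big(\frac srK+\frac Fr\Big)u .\end{aligned} \tag{3.1}$$
Write this as $\partial_xY=\mathcal AY$ with $Y=(v_+,u_-,u_+,v_-)^T$. Suppose an antisymmetric matrix $X$ obeys
$$\partial_xX=\mathcal AX+X\mathcal A^T. \tag{3.2}$$
Then $X=GX_0G^T$, with $G$ a fundamental matrix and $X_0$ constant. So the column space of $X$ is spanned by solutions of (3.1).

Define
$$\begin{gathered}P_\pm=k\pm imr,\qquad R=P_+P_-,\qquad Z=R-\tfrac14N^2F=k^2+cr^2+\tfrac14N^2r^{1-N},\\
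H=cr-\frac{k^2}r-\frac N4r^{-N},\qquad B_\pm=P_\pm\big(\tfrac12F'\mp2i\omega\big)\mp imF,\qquad E=4\omega^2+\tfrac14F'^2-\tfrac12FF''.\end{gathered}$$
For any constant $\Xi$, a solution of (3.2) is
$$\begin{aligned}rX_{12}&=H+i\Xi,& rX_{13}&=B_-/s,& rX_{14}&=rE/F-Z/r,\\ rX_{34}&=H-i\Xi,& rX_{24}&=B_+/s,& rX_{23}&=Z/r.\end{aligned} \tag{3.3}$$
Indeed, the six components of (3.2) reduce to
$$\begin{gathered}H'=Z/r^2,\qquad FB_\pm'-\big(\tfrac12F'\pm2i\omega\big)B_\pm=-P_\pm E,\\ F'Z-FZ'=P_-B_++P_+B_-,\qquad E'=\frac{2F}r\Big[\Big(\frac Zr\Big)'-\frac Hr\Big].\end{gathered}$$
The first three follow directly from the definitions. In the last, both sides equal $-\frac12N(N^2-1)Fr^{-N-2}$.

Since ${\rm tr}\,\mathcal A=-2F/r$, the quantity
$$r^2\,{\rm Pf}X=\Xi^2+H^2-\frac{Z^2}{r^2}+\frac{EZ-B_+B_-}F$$
is constant. Its limit as $r\to\infty$ is $\Xi^2-4ck^2+4c\omega^2-(k+2m\omega)^2$. Thus $X$ has rank two when
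$$\Xi^2=\Big(N\omega+\frac{2km}N\Big)^2+4\Big(1-\frac1{N^2}\Big)ck^2 .$$
For large $|\omega|$ we label the two roots by $j=1,2$ and write
$$\Xi=\theta\Big(N\omega+\frac{2km}N+\varepsilon\Big),\qquad\theta=(-1)^j,\qquad \varepsilon=\frac{2(N^2-1)ck^2}{N^3\omega}+O(\omega^{-2}). \tag{3.4}$$
The function $\varepsilon$ is analytic in $1/\omega$ and vanishes identically for the gravitino.

The difference $X^{(2)}-X^{(1)}$ is invertible because $\Xi\neq0$. The solution space of (3.1) is therefore the direct sum of the two column spaces. The projectors onto them are $X^{(2)}(X^{(2)}-X^{(1)})^{-1}$ and its complement.

### B. Two Dirac-type equations

A vector in the column space satisfies $X\wedge Y=0$, that is,
$$\frac Zr\,v=\Big[-H-i\Xi\tau_3+\frac1s\begin{pmatrix}0&B_-\\B_+&0\end{pmatrix}\Big]u . \tag{3.5}$$
Inserting this in the first line of (3.1) gives
$$\partial_x(ru)=\frac1Z\Big\{\tfrac12FZ'+i\big[\omega(R+\nu^2)+mkF\big]\tau_3+sHK-is\,\Xi\,\tau_3K\Big\}(ru),$$
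where $\nu=\frac12\theta Ns$.

The terms proportional to $\omega$ are diagonalized by writing $ru=U\tilde\phi$ with $U=K+\nu$. From $K^2=R$ and $\{K,\tau_3\}=0$ we have
$$U^{-1}=\frac{K-\nu}Z,\qquad U^{-1}\tau_3U=-\frac{\tau_3U^2}Z,\qquad U^{-1}\partial_xU=\frac{\frac12FZ'+imkF\tau_3+\nu(\frac12F'K-mF\tau_2)}Z .$$
These give
$$\partial_x\tilde\phi=\Big\{-i\omega\tau_3+\frac sZM+\frac{i\varepsilon}{Z^2}\tau_3\big[NFR+\theta s(R+\nu^2)K\big]\Big\}\tilde\phi,$$
$$M=\big(H-\tfrac14\theta NF'\big)K+\tfrac12\theta NmF\tau_2+\frac{2\theta mk}N(mr\tau_1-k\tau_2).$$
Now use
$$r\big(H+\tfrac14NF'\big)=m^2r^2-k^2-\tfrac14N(N-2)F,\qquad r\big(H-\tfrac14NF'\big)=-Z+\big(2c-\tfrac12N\big)r^2 .$$
Collecting the $\tau_1$ and $\tau_2$ terms, we find $rM=-\theta\,[Z(k_j\tau_1+m_jr\tau_2)-g_jK]$, with the parameters tabulated in section I.C. Hence $\phi=\tau_3^{\,j}\tilde\phi$ obeys (2.1) exactly, with
$$W_j=\frac sr\Big[k_j\tau_1+m_jr\tau_2-\frac{g_j}ZK\Big]-\frac{i\varepsilon}{Z^2}\,\tau_3\Big[NFR+s\big(R+\tfrac14N^2F\big)K\Big]. \tag{3.6}$$

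For the gravitino, $W_2$ is the Dirac potential with the ghost mass $(d+1)/2$. This accounts for the equality of second-branch and ghost frequencies noted in [1]. At the same mass, the two coefficient functions of $W_1$ agree, up to a common sign, with the planar limit of eq. (3.15) of ref. [11].

### C. Boundary conditions

We first check (H1)–(H4). On the rays, $Z=k^2+r^2(c+\frac14N^2r^{-d})$. The bracket is real and $r^2$ is not, so $Z\ne0$ for real $k\ne0$. Also $Z(1)=k^2+m^2>0$. At the other zeros of $Z$, the solution $\tilde\phi=rU^{-1}u$ is meromorphic, because (3.1) is regular there. This gives (H1).

Property (H2) follows from (2.2). Property (H4) holds because $\varepsilon$ is real for real arguments and odd under $(\omega,k)\to(-\omega,-k)$. Letting $r\to\infty$ in (3.6) gives (H3), with $\chi=\chi_j$ and the following values of $(\eta,\mu)$:

| | $j=1$ | $j=2$ |
|---|---|---|
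| $c\neq0$ | $(+,\,m)$ | $(-,\,m)$ |
| $c=0$ | $(-,\,m-1)$ | $(+,\,m+1)$ |

It remains to show that the boundary conditions of section I.B become those of section II.

*Horizon.* By (3.5) and the form of $U$, the vector (1.5) is related to the two vectors $e^{i\omega x}(\phi_+,\phi_-/s)$, $j=1,2$, by an invertible rational matrix. So (1.5) is single-valued exactly when both of these are. By (3.1), the vector (1.5) obeys a system that is Fuchsian at $r=1$, with exponents $0$, $0$, $2i\omega/d+\frac12$ and $2i\omega/d-\frac32$. For ${\rm Re}\,\omega\ne0$, a single-valued solution is therefore holomorphic.

*Boundary.* In the variables $(\psi_0,r\psi_5)$, the system (1.4) is Fuchsian at $y=0$ with residue $m\tau_2\oplus m\tau_2$. The normalizable solutions thus form a plane $\mathcal N$ that depends continuously on $m>0$, and they have $u=O(y^m)$.

If $2m\notin\mathbb Z$, then $\mathcal N$ is an eigenspace of the monodromy about $y=0$. The projectors of section III.A are single-valued there, so they preserve $\mathcal N$. By continuity they preserve it for all $m>0$. So $\mathcal N$ is the sum of its intersections with the two branches.

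In each branch, $u=O(y^m)$ forces $\phi$ to be a multiple of the solution specified in (H3):

- If $c\ne0$, then $U/r$ is invertible at $y=0$, so $\phi=O(y^m)$.
- If $c=0$ and $j=2$, then $\phi=O(y^{m-2})$. Since $m\ge1$, this excludes the growth $y^{-m-1}$ of every other solution.
- If $c=0$ and $j=1$, every other solution contains a term $y^{1-m}\xi_+$. Since $U\tau_3\xi_+/r\to-2m\xi_-$, its $u$ would not vanish at the boundary.

As $\dim\mathcal N=2$, each branch contributes exactly this one solution.

A quasinormal mode of (1.4) therefore projects, in at least one branch, to a normalizable solution obeying the first alternative in (2.4). Conversely, each such solution with ${\rm Re}\,\omega\ne0$ gives a quasinormal mode of (1.4). The theorem now follows from section II, once we know that $P_0\ne0$.

## IV. THE COEFFICIENTS

We evaluate (2.10) in three pieces. For $j=0$ we use (3.6) with $g_j=\varepsilon=0$.

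### A. The singularity

Write $w_\pm=\sum_\alpha w_{\pm,\alpha}x^{\alpha-1}$, and define
$$C^\pm_\alpha=e^{i\pi\alpha}\,\Gamma(\alpha)\,w_{\pm,\alpha}\,(2i\omega)^{-\alpha}.$$
By (2.2), a term $(s/r)\,r^l$ in $w_\pm$ has
$$\alpha=a+\frac lN,\qquad C_\alpha=\frac iN\Gamma(\alpha)h^\alpha, \tag{4.1}$$
and its corrections are smaller by $h^{d/N}=h^{2b}$. In particular, the $k_j$ and $m_j$ terms of (3.6) give $C_a^\pm=p$ and $C_b^\pm=\pm q$. The $\varepsilon$ terms contribute in this region only at order $h^{a+2}$.

The first iterate of (2.7) is
$$\rho=\sum_\alpha e^{-i\pi\alpha}C_\alpha^+\,\frac{e^t\,\Gamma(\alpha,t)}{\Gamma(\alpha)},$$
with $\Gamma(\alpha,t)$ the incomplete gamma function. The next iterate involves
$$\mathcal J(\alpha,\beta,\gamma)=\frac1{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)}\int_0^\infty t^{\beta-1}e^t\,\Gamma(\alpha,t)\Gamma(\gamma,t)\,dt .$$
From (2.8),
$$\frac{\rho^\uparrow-\rho^\downarrow}{2i}=\sum\sin(\pi\alpha)\,C^+_\alpha-\sum\sin\pi(\alpha+\beta+\gamma)\,\mathcal J(\alpha,\beta,\gamma)\,C_\alpha^+C_\beta^-C_\gamma^++\cdots. \tag{4.2}$$

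At lowest order $\rho^\uparrow=\sum e^{i\pi\alpha}C_\alpha^+$ and $\sigma^\downarrow=\sum C_\beta^-$. The $t$ integrals in $I_\pm$ are given by (A1). Together they make the coefficient of $C_\alpha^+C_\beta^-$ in $e^{I_++I_-}/(1-\rho^\uparrow\sigma^\downarrow)$ equal to
$$e^{i\pi\alpha}+\frac{e^{-i\pi(\alpha+\beta)}\sin\pi\alpha-\sin\pi\beta}{\sin\pi(\alpha+\beta)}=2\sin(\pi\alpha)\cot\pi(\alpha+\beta). \tag{4.3}$$
The pairs $(a,b)$ and $(b,a)$ occur with opposite signs. Their combined integral converges, and its value is the limit $b\to1-a$ of the combined expression. So this factor is
$$1+\frac{\cos2\pi a}{\cos\pi a}\,p^2-2\cos(\pi a)\,pq+O(h^{2b})+O(h^{4a}). \tag{4.4}$$

### B. The middle zone

At order $1/\omega$, the WKB integrand of $I_++I_-$ is
$$2w_3+\frac{w_+w_-}{i\omega}=\frac F{i\omega}\Big[\frac{k_j^2}{r^2}+m_j^2-\frac{2g_j}Z\Big(\frac{kk_j}{r^2}+mm_j\Big)+\frac{g_j(g_1+g_2)R}{r^2Z^2}\Big],$$
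where we used (3.4). Because $rZ'+(N-1)Z=\frac12N(g_1+g_2)$, the bracket is the total derivative $\Theta'$, with
$$\Theta=m_j^2r-\frac{k_j^2}r-\frac{2g_jR}{NrZ}. \tag{4.5}$$
There is no logarithm at this order. The finite part is $1/i\omega$ times the difference of the constant terms of $\Theta$ at $r=\infty$ and $r=0$.

Both constants vanish unless $D=4$ and $j=1$. In that case the constant at $r=0$ is $-k^4$. The constant at infinity is $1/k^2$ for the gravitino and zero otherwise.

### C. The boundary

At leading order $e^{i\pi m}A_+/A_-=-i\chi_j$. The $1/\omega$ correction depends only on the constant matrix $V_1$.

With one exception, (3.6) gives $V_1=k_\infty\tau_1$ for some number $k_\infty$. The equation with only this perturbation has the exact solution
$$\sqrt y\,\Big[J_{\mu-1/2}(\Omega y)\,\xi_\eta+i\,\frac{\omega+\eta k_\infty}\Omega J_{\mu+1/2}(\Omega y)\,\xi_{-\eta}\Big],\qquad\Omega^2=\omega^2-k_\infty^2 .$$
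Its large-$y$ form shows that $A_+$ and $A_-$ acquire the same factor. Their ratio is thus unchanged until order $\omega^{-2}$, up to logarithms.

The exception is the first branch of the $D=4$ gravitino. There $\mu=0$, and $w_\pm\to-k\pm i/k^2$ at the boundary. The condition $A_+(1,\rho)^T+A_-(\sigma,1)^T\propto\xi_-$ gives
$$\frac{A_+}{A_-}=i\Big[1-\frac1{i\omega k^2}+O(\omega^{-2})\Big].$$
This correction cancels the extra $1/k^2$ found in section IV.B. The middle zone and the boundary together therefore contribute a factor $1+k^4/i\omega$ when $D=4$ and $j=1$, for every mass. In all other cases they contribute nothing at order $1/\omega$.

### D. Putting it together

For $D\ge5$ we have $4a\ge2b$. Near the singularity,
$$\frac{g_1}Z=\frac{8(N-1)}{N^3}k^2r^{N-1}+O(r^d),\qquad\frac{g_2}Z=O(r^d).$$
By (4.1), the $g_1$ term contributes the second line of (1.12) through the first sum in (4.2). Multiplying the rest of (4.2) by (4.4) gives the first line, with
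$$\kappa_3=\frac{\cos2\pi a}{\cos\pi a}-\frac{\sin3\pi a}{\sin\pi a}\,\mathcal J(a,a,a),\qquad
\kappa_{21}=-\frac1{\cos\pi a}+2\mathcal J(b,a,a)-\mathcal J(a,b,a).$$
Equations (A2) and (A3) turn these into (1.13). Setting $a=\frac13$ gives (1.14), since
$$\psi^{(0)}(\tfrac23)-\psi^{(0)}(\tfrac13)=\frac\pi{\sqrt3},\qquad\psi^{(0)}(1)-\psi^{(0)}(\tfrac23)=\frac32\ln3-\frac\pi{2\sqrt3}.$$

For $D=4$ and $j=2$, the same calculation has relative error $O(h^{4a})=O(1/\omega)$ and gives (1.17).

For $D=4$ and $j=1$ we have $k_1=0$. Apart from the $\varepsilon$ term, (3.6) gives
$$w_+=s\,\frac{im(1+cr^3)-k^3}{1+k^2r+cr^3}=i(m+ik^3)\,\frac sr\,\big[r-k^2r^2+k^4r^3+O(r^4)\big]. \tag{4.6}$$
The leading exponent is now $b=\frac34$, so the nonlinear terms of section IV.A are of relative order $h^{3/2}$. Equations (4.1) and (4.2), with the factor from section IV.C, give
$$\mathcal S_1=-\pi(m+ik^3)\Big[\frac{h^{3/4}}{\Gamma(\frac14)}-\frac{k^2h^{5/4}}{\Gamma(-\frac14)}+\frac{k^4h^{7/4}}{\Gamma(-\frac34)}\Big]\Big(1+\frac{k^4}{i\omega}\Big)+O(h^{9/4}).$$
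Since $h=1/i\omega$ here, this is (1.15).

In every case $P_0$ is a non-zero multiple of $k$ or of $m+ik^3$. This completes the proof of the theorem.

### E. Range of validity

The expansions are asymptotic at fixed $k$ and $m$. We claim neither convergence nor uniformity in these parameters. In particular we have excluded $k=0$, where the division into transverse and non-transverse modes degenerates. The integer $n$ labels the large modes, and we have not determined how many modes lie inside the excluded disc. The results are analytic and have not been compared with numerically computed frequencies.

## APPENDIX A: INTEGRALS OF INCOMPLETE GAMMA FUNCTIONS

For $0<\alpha<1$,
$$e^t\,\Gamma(\alpha,t)=\frac1{\Gamma(1-\alpha)}\int_0^\infty\frac{e^{-tz}z^{-\alpha}}{1+z}\,dz .$$
Integrating against $t^{\beta-1}$ gives, for $\beta>0$ and $\alpha+\beta<1$,
$$\int_0^\infty t^{\beta-1}e^t\,\Gamma(\alpha,t)\,dt=\Gamma(\alpha)\Gamma(\beta)\frac{\sin\pi\alpha}{\sin\pi(\alpha+\beta)}. \tag{A1}$$
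The part of the integrand antisymmetric in $\alpha,\beta$ is $O(t^{\alpha+\beta-3})$ at large $t$. Its integral is therefore continuous at $\alpha+\beta=1$, as used in (4.4).

For $\mathcal J$, let $\Sigma=\alpha+\beta+\gamma$. Insert $\Gamma(\alpha,t)=t^\alpha\int_0^1z^{-\alpha-1}e^{-t/z}dz$ for both factors and integrate over $t$. The defining integral becomes
$$\Gamma(\Sigma)\int_0^1\!\!\int_0^1\frac{z_1^{\beta+\gamma-1}z_2^{\alpha+\beta-1}\,dz_1dz_2}{[1-(1-z_1)(1-z_2)]^{\Sigma}} .$$
Expanding the denominator gives a series of positive terms:
$$\mathcal J(\alpha,\beta,\gamma)=\frac{\Gamma(\Sigma)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)}\sum_{l\ge0}\frac{(\Sigma)_l\;l!}{(\alpha+\beta)_{l+1}(\beta+\gamma)_{l+1}} . \tag{A2}$$
For equal arguments this is the ${}_3F_2$ in (1.13). At $a=\frac14$, Watson's summation theorem gives $\mathcal J(\frac14,\frac14,\frac14)=1/(2\sqrt2)$.

When $\alpha+\beta=1$, (A2) reduces to a standard series for the digamma function:
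$$\mathcal J=\frac{\sin\pi\beta}\pi\sum_{l\ge1}\frac{(\gamma)_l}{l\,(\beta+\gamma)_l}=\frac{\sin\pi\beta}\pi\big[\psi^{(0)}(\beta+\gamma)-\psi^{(0)}(\beta)\big]. \tag{A3}$$
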